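\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\I}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dbr}[1]{\{\!\{#1\}\!\}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ann}{ann}

\begin{document}

\title{Pre-Calabi-Yau algebras and a trichotomy for noncommutative Poisson structures}
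\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a rational--trigonometric--elliptic trichotomy for noncommutative Poisson structures ($2$-pre-Calabi-Yau structures) on a free algebra with at least two generators, with no nondegeneracy assumption. The conormal Lie algebras of the induced Poisson structures on moduli of simple modules come from associative algebras, and idempotents of these algebras define $1$-forms on families of modules. We show that all these forms, in all dimensions and on all strata, are pulled back, up to integer factors, from a single one-dimensional algebraic group. A corresponding theorem holds for any smooth algebra. For a double Poisson bracket all the forms are exact. As a consequence, a very general Poisson bracket of degree at least four on the plane has no noncommutative lift, and a nondegenerate log-canonical bracket never comes from a double Poisson bracket.
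\end{abstract}

\section{Introduction}

Pre-Calabi-Yau structures go back to Kontsevich and Vlassopoulos (see \cite{KTV}), Seidel \cite{Sei}, and Tradler and Zeinalian \cite{TZ}. They arise from manifolds with boundary, from anticanonical sections and from Fukaya categories. In dimension two they serve as the Poisson structures of noncommutative geometry. Iyudu and Kontsevich \cite{IK} proved that the complex controlling them is pure and formal for a free algebra with at least two generators. This reduces the Maurer--Cartan equation to one condition on a noncommutative bivector: its Schouten square must vanish modulo a distinguished element $\Delta$. We study the solutions of this equation, and ask which commutative Poisson structures they produce.

By the principle of Kontsevich and Rosenberg \cite{KR}, a noncommutative Poisson structure should induce Poisson structures on spaces of representations. Van den Bergh's double Poisson brackets \cite{VdB} do so, and they are pre-Calabi-Yau structures by \cite{IKV}. Multiplicative quiver varieties need the wider notion of a double quasi-Poisson bracket \cite{VdB}. These are pre-Calabi-Yau as well, with infinitely many operations \cite{FH}. Odesskii and Sokolov \cite{OS} found a third kind of solution, lifting the elliptic brackets of Feigin and Odesskii \cite{FO}. The three kinds of examples are attached to the additive group, the multiplicative group and an elliptic curve. One wants to know whether anything else can happen.

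For the classical Yang--Baxter equation this is answered by the theorem of Belavin and Drinfeld \cite{BD}. For the associative equation there are results of Polishchuk \cite{P1,P2,P3} and of Lekili and Polishchuk \cite{LP}. These concern nondegenerate $r$-matrices or pairs of spherical objects. For brackets on free algebras there are lists in low degree \cite{PV,ORS}. No list can be expected in general, because linear double Poisson brackets are the same thing as finite-dimensional associative algebras \cite{PV}. We show that the trichotomy nevertheless holds for arbitrary solutions, as a statement about the following invariants.

Let $A$ be a smooth algebra over $\C$ with a noncommutative Poisson structure. In section~\ref{cat} we attach to each finite-dimensional module $E$ a finite-dimensional associative algebra $R_E$, its \emph{isotropy algebra}. If $E$ is simple, $R_E/\C$ is the conormal Lie algebra of the symplectic leaf through $E$ in the moduli space. Each element of $R_E$ gives a covector at $E$ on the representation space. A \emph{marked family} is a family of modules $E_p$ over a smooth connected variety $U$, together with idempotents $e_p\in R_{E_p}$ depending regularly on $p$. It carries a $1$-form $\theta_e$ on $U$. Among these forms are the differentials of the eigenvalues of the moment map of a quiver, and the residues of log symplectic forms.

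Below, $(G,\theta)$ denotes one of the groups $\Ga$, $\Gm$ or an elliptic curve, with a nonzero invariant $1$-form. Two such pairs are \emph{isogenous} if there is an isogeny between the groups which matches the forms up to a rational factor.

\begin{theorem}\label{free}
Let $A=\C\langle x_1,\dots,x_r\rangle$, $r\geq2$, with any noncommutative Poisson structure. There is a pair $(G,\theta)$ with the following property. For every marked family of simple modules, of any dimension, there are an integer $k\geq1$ and a morphism $\Phi\colon U\to G$ such that
$$k\,\theta_e=\Phi^*\theta .$$
If $R_E$ is not local for some simple module $E$, then $(G,\theta)$ is unique up to isogeny.
\end{theorem}

In particular the periods of all the forms $\theta_e$ together span a $\Q$-vector space of dimension at most two. The uniqueness applies as soon as one conormal Lie algebra of one moduli space is not nilpotent. We then call the structure \emph{rational}, \emph{trigonometric} or \emph{elliptic} according to $G$. All three types occur for $r=2$.

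Theorem~\ref{free} follows from a statement about all smooth algebras, including path algebras of quivers. A \emph{brick} is a module whose endomorphism algebra is $\C$.

\begin{theorem}\label{smooth}
Let $A$ be a smooth algebra with a noncommutative Poisson structure. Let $(E,e)$ and $(E',e')$ be marked families over $U$ and $U'$, with $\theta_e\neq0$ and $\theta_{e'}\neq0$. Suppose that for some $p\in U$ and $q\in U'$ the modules $E_p$, $E'_q$ are bricks,
$$\Hom_A(E_p,E'_q)=\Hom_A(E'_q,E_p)=0,\qquad \Ext^1_A(E'_q,E_p)\neq0 .$$
Then there are a pair $(G,\theta)$ and morphisms $\Phi\colon U\to G$, $\Phi'\colon U'\to G$ with $\theta_e=\Phi^*\theta$ and $\theta_{e'}=\Phi'^*\theta$.
\end{theorem}

The next theorem shows that the higher operations of a pre-Calabi-Yau structure are essential. We call a structure \emph{polynomial} if it has finitely many terms, in the sense of Definition~\ref{def}. Every double Poisson bracket is polynomial.

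\begin{theorem}\label{poly}
For a polynomial structure on a smooth algebra, every form $\theta_e$ is the differential of a regular function. Thus a double Poisson bracket is never trigonometric or elliptic.
\end{theorem}

These results obstruct the lifting of commutative Poisson brackets. A \emph{lift} of a Poisson bracket on $\C^r$ is a noncommutative Poisson structure on the free algebra which induces it on one-dimensional modules.

\begin{corollary}\label{lift}
\begin{enumerate}
\item[(a)] The bracket $\{x,y\}=\pi(x,y)$ has no lift if $\pi$ is a very general polynomial of any given degree $d\geq4$, or if $\pi=y^2-x^5-1$.
\item[(b)] A bracket $\{x_i,x_j\}=c_{ij}x_ix_j$ with invertible matrix $(c_{ij})$ has no lift unless $(c_{ij})$ is a scalar multiple of a rational matrix.
\item[(c)] No bracket as in (b) is induced by a double Poisson bracket on the free algebra. The same holds for $\{x,y\}=1+xy$, and for $\{x,y\}=\pi$ when $\pi$ defines a smooth projective cubic.
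\end{enumerate}
\end{corollary}

Smooth cubics do have lifts, so the bound in (a) is sharp. We do not classify the structures within a type, and Theorem~\ref{free} has no content when all isotropy algebras of simple modules are local. Proposition~\ref{casimir} shows that, for nondegenerate structures, the number of independent forms $\theta_e$ grows linearly with the dimension.

In section~\ref{cat} we organise the isotropy algebras into a category. It is a concrete form of the degree zero part of the $1$-Calabi-Yau category attached to a $2$-pre-Calabi-Yau structure. For the Feigin--Odesskii brackets its morphisms are maps of vector bundles on the elliptic curve. In that case the description of leaves by isomorphism classes is due to \cite{FO,HP}, and the description of conormal Lie algebras to \cite{MP,GM}.

In section~\ref{defo} we show that idempotents and isomorphisms in this category deform without obstruction. The main step is in section~\ref{tri}. When an idempotent splits a brick, the isomorphism classes of the two summands define two algebraic foliations, and together these generate the foliation $\theta_e=0$. Applied to an extension of $E'_q$ by $E_p$, this gives an algebraic addition theorem for the integrals of $\theta_e$ and $\theta_{e'}$. That an addition theorem forces a one-dimensional group is a classical principle of Weierstrass, which also underlies \cite{BD}. Section~\ref{appl} contains applications and examples.

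\section{Definitions}

The ground field is $\C$, and modules are finite-dimensional. An algebra $A$ is \emph{smooth} if it is finitely generated and the bimodule $\Omega^1_A=\ker(A\otimes A\to A)$ is projective \cite{CQ,KR}. Then $Y_n=\Rep_n(A)$ is a smooth affine scheme, with tangent space $\Der(A,\End_\C E)$ at $E$. Recall that $\Ext^1_A(F,E)$ is the quotient of $\Der(A,\Hom_\C(F,E))$ by the inner derivations.

A \emph{double bracket} is a bilinear operation $\dbr{a,b}=c'\otimes c''$, with summation understood. It satisfies $\dbr{b,a}=-c''\otimes c'$ and is a derivation in $b$ for the outer bimodule structure. It is \emph{double Poisson} if it satisfies the double Jacobi identity of \cite{VdB}. In that case
\begin{equation}\label{rep}
\{a_{ij},b_{kl}\}=c'_{kj}\,c''_{il}
\end{equation}
is a Poisson bracket on each representation space.

\begin{definition}\label{def}
Let $\widetilde A=A*\C[\xi]$, and let $\widehat A$ be its completion along the ideal generated by $\xi$. A \emph{noncommutative Poisson structure} on $A$ is a continuous double Poisson bracket on $\widehat A$, with values in the completed tensor square, such that
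\begin{equation}\label{moment}
\dbr{\xi,a}=a\otimes1-1\otimes a\qquad\text{for all }a\in\widehat A.
\end{equation}
It is \emph{polynomial} if it restricts to a double bracket on $\widetilde A$.
\end{definition}

Given \eqref{moment}, the Jacobi identity holds automatically when one of its arguments is $\xi$. So every double Poisson bracket on $A$ extends to a polynomial structure.

For a free algebra, Definition~\ref{def} describes the $2$-pre-Calabi-Yau structures in the small complex $\zeta$ of \cite{IK}. That complex is spanned by cyclic words in the $x_i$, odd letters $\delta_i$ and an even letter $\xi$. Its differential replaces $\xi$ by $\Delta=\sum_i(\delta_ix_i-x_i\delta_i)$, and its bracket contracts $\delta_i$ with $x_i$. The tensors $\dbr{x_i,x_j}$ form a series $P=P_0+P_1+\cdots$, where $P_k$ has two letters $\delta$ and $k$ letters $\xi$. With suitable signs, the Jacobi identity on generators reads $dP+\frac12[P,P]=0$. The term $dP$ collects the contributions of \eqref{moment}.

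\begin{proposition}\label{extend}
Let $A$ be free on $r\geq2$ generators. Let $P_0$ be a double bracket on $A$ such that $[P_0,P_0]$ is a combination of cyclic words containing $\Delta$. Then $P_0$ is the constant term of a noncommutative Poisson structure.
\end{proposition}

\begin{proof}
We solve $dP_{k+1}=-\frac12\sum_{i+j=k}[P_i,P_j]$ by induction on $k$. For $k=0$ this is the hypothesis. For $k\geq1$ the right side is closed, by the previous equations, and has three letters $\delta$ and $k$ letters $\xi$. By the purity theorem \cite[Theorem 7.1]{IK}, a closed element with at least two letters from $\delta_i,\xi$ and of positive degree in $\xi$ is exact.
\end{proof}

Let $X_n$ be the formal completion of $\Rep_n(\widetilde A)=Y_n\times\mathfrak{gl}_n$ along $Y_n\times\{0\}$. By \eqref{rep} it is a formal Poisson scheme, and by \eqref{moment} the matrix $\xi$ is a moment map for conjugation. Reduction at $\xi=0$ gives a Poisson bracket on $\C[Y_n]^{GL_n}$, hence on the smooth moduli space $\mathcal M_n$ of simple modules of dimension $n$. For a free algebra $\mathcal M_1=\C^r$.

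\section{The isotropy category}\label{cat}

Let $O$ be a commutative $\C$-algebra. Let $E,F$ be $A$-module structures on free $O$-modules of finite rank, and let $\xi$ act on them by zero. Put
$$\Omega(E,F)=\Hom_O(E,F)\otimes_{\widetilde A^e}\Omega^1_{\widetilde A}.$$
It is spanned by symbols $\varphi\,da$, subject to $\varphi\,d(ab)=(b\varphi)\,da+(\varphi a)\,db$. As $\widetilde A$ is smooth, it is a projective $O$-module, compatible with base change and with direct sums. It is dual to $\Der(\widetilde A,\Hom_O(F,E))$ under $\langle t,\varphi\,da\rangle=\tr(\varphi\,t(a))$. In particular $\Omega(E,E)$ is the cotangent space of $X_n$ at $E$. Derivations of $A$ are extended to $\widetilde A$ by $t(\xi)=0$.

Fix generators $x_1,\dots,x_r$ of $A$ and put $x_0=\xi$. Fix a bimodule section of $\bigoplus_i\widetilde A^e\,dx_i\to\Omega^1_{\widetilde A}$ which preserves $d\xi$. Each $u\in\Omega(E,F)$ then has a preferred expression $\sum\varphi_i\,dx_i$, linear in $u$. Using these expressions, and writing $\dbr{a,b}=c'\otimes c''$, we define bilinear operations
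$$\beta(\varphi\,da,\psi\,db)=\tr(c'\varphi c''\psi),\qquad (\varphi\,da)(\psi\,db)=(\varphi c''\psi)\,dc'.$$
The first is an antisymmetric pairing $\Omega(F,E)\times\Omega(E,F)\to O$. The second is a product $\Omega(E_2,E_3)\times\Omega(E_1,E_2)\to\Omega(E_1,E_3)$, not associative in general. On direct sums both follow the rules of matrix multiplication.

For $u=\sum\varphi_i\,dx_i\in\Omega(M,M)$ let $h_u=\sum\tr(\varphi_ix_i)$. This is a function on $X_n$ with differential $u$ at $M$. Formula \eqref{rep} gives $\{\tr(\varphi a),\tr(\psi b)\}=\tr(c'\varphi c''\psi)$. The differential of the right side is $(\varphi c''\psi)\,dc'+(\psi c'\varphi)\,dc''$. By antisymmetry of the double bracket we get
\begin{equation}\label{lin}
\{h_u,h_v\}(M)=\beta(u,v),\qquad d\{h_u,h_v\}_M=uv-vu .
\end{equation}

\begin{definition}
Let $H(E,F)$ be the set of $u\in\Omega(E,F)$ with $\beta(u,w)=0$ for all $w\in\Omega(F,E)$. The \emph{isotropy algebra} of $E$ is $R_E=H(E,E)$.
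\end{definition}

\begin{lemma}\label{H}
\begin{enumerate}
\item[(i)] For $v\in\Omega(E_1,E_2)$, $u\in\Omega(E_2,E_3)$ and $w\in\Omega(E_3,E_1)$,
$$\beta(uv,w)=\beta(u,vw)+\beta(v,wu).$$
\item[(ii)] The modules $H(E,F)$ with the above product form a category, with identities $1=\mathrm{id}\,d\xi$.
\item[(iii)] The elements of $H(E,F)$ which annihilate $\Der(A,\Hom(F,E))$ are the $\varphi\,d\xi$ with $\varphi\in\Hom_A(E,F)$. They multiply as homomorphisms do. Inner derivations annihilate $H(E,F)$.
\item[(iv)] If $O=\C$ and $E$ is simple, then $R_E/\C$ with the commutator is the conormal Lie algebra of $\mathcal M_n$ at $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Evaluate the Jacobi identity for $h_u,h_v,h_w$ at $M=E_1\oplus E_2\oplus E_3$, using \eqref{lin}. The products $vu$, $wv$, $uw$ vanish, since the blocks do not match. We obtain $\beta(uv,w)+\beta(vw,u)+\beta(wu,v)=0$.

(ii) By (i), $H$ is closed under the product. Let $u,v,w\in R_M$. The function $g=\{h_u,h_v\}-h_{uv-vu}$ has zero differential at $M$, and the Hamiltonian field of $h_w$ vanishes at $M$. Hence $d\{g,h_w\}_M=0$. So the differential at $M$ of the Jacobi identity is the Jacobi identity for the commutator on $R_M$. Take $M=E_1\oplus\dots\oplus E_4$ with $w\in H(E_1,E_2)$, $v\in H(E_2,E_3)$ and $u\in H(E_3,E_4)$. The identity becomes $(uv)w=u(vw)$.

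Formula \eqref{moment} gives
$$(\varphi\,d\xi)(\psi\,db)=(\varphi\psi)\,db,\qquad(\psi\,db)(\varphi\,d\xi)=(\psi\varphi)\,db,\qquad \beta(\varphi\,d\xi,\psi\,db)=\tr((b\varphi-\varphi b)\psi).$$
This proves the statement about identities. It also proves (iii), since the annihilator of $\Der(A,\Hom(F,E))$ in $\Omega(E,F)$ consists of the symbols $\varphi\,d\xi$.

(iv) A covector on $\mathcal M_n$ at $E$ is the differential of an invariant function $g$ on $Y_n$. Regard $g$ as a function on $X_n$ independent of $\xi$. The covector is conormal to the leaf exactly when the Hamiltonian field of $g$ at $E$ is tangent to the orbit. This means that the differential of $g+\tr(\varphi\xi)$ lies in $R_E$ for some $\varphi$, which is unique up to adding a scalar. By (iii) every element of $R_E$ arises in this way. The bracket of $g+\tr(\varphi\xi)$ and $g'+\tr(\varphi'\xi)$ restricts to $\{g,g'\}$ on $Y_n$, so \eqref{lin} identifies the Lie brackets.
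\end{proof}

We regard $\Hom_A(E,F)$ as a subspace of $H(E,F)$.

\begin{definition}
A \emph{marked family} $(E,e)$ consists of a smooth connected variety $U$, a morphism $U\to Y_n$, $p\mapsto E_p$, and a regular section $e$ of the vector bundle $\Omega(E,E)$ whose value at each point $p$ is an idempotent of $R_{E_p}$. Its $1$-form is $\theta_e(t)=\langle t,e\rangle$, where a tangent vector $t$ to $U$ is pushed forward to $Y_n$.
\end{definition}

We have $\theta_1=0$, so $\theta_{1-e}=-\theta_e$. A sufficiently small idempotent is zero. Hence if $e$ equals $0$ or $1$ at one point, it does so everywhere and $\theta_e=0$. By Lemma~\ref{H}(iii), $\theta_e$ also vanishes if all the $E_p$ are isomorphic.

\section{Deformations of idempotents and of isomorphisms}\label{defo}

Let $(O,\fm)$ be a local Artin algebra with residue field $\C$, and let $\fa\subset\fm$ be an ideal with $\fm\fa=0$. Let $E,F$ be modules over $O$ as above, with reductions $E_0,F_0$ modulo $\fm$. Suppose $u$ is an element of $H$ between their reductions modulo $\fa$. Choose a lift $\tilde u\in\Omega(E,F)$. Then $\beta(\tilde u,\tilde w)$ lies in $\fa$ and depends only on $\tilde w$ modulo $\fm$. Restricting this functional to $H(F_0,E_0)$ gives an element
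$$o(u)\in\fa\otimes H(F_0,E_0)^*$$
which is independent of $\tilde u$. In the argument of $o(u)$, and in pairings with $\fa$-valued tangent vectors, all elements are understood modulo $\fm$.

\begin{lemma}\label{obs}
\begin{enumerate}
\item[(a)] The element $u$ lifts to $H(E,F)$ if and only if $o(u)=0$.
\item[(b)] $o(uv)(w)=o(u)(vw)+o(v)(wu)$.
\item[(c)] If $E$ and $F$ are changed by $\fa$-valued tangent vectors $s$ and $t$, then $o(u)(w)$ changes by $\langle t,uw\rangle-\langle s,wu\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lift $\tilde u$ can be changed by any element of $\fa\otimes\Omega(E_0,F_0)$. The image of $\Omega(E_0,F_0)$ in $\Omega(F_0,E_0)^*$ under $\beta$ is the annihilator of $H(F_0,E_0)$. This gives (a). Part (b) is Lemma~\ref{H}(i). For (c), evaluate $\{h_{\tilde u},h_{\tilde w}\}$ at the two points $E\oplus F$ and use \eqref{lin}.
\end{proof}

Let $\I$ be the scheme of pairs $(M,f)$, where $M\in Y_n$ and $f\in R_M$ is an idempotent. It is a closed subscheme of the total space of $\Omega(M,M)$. At a point $(M,f)$ we write $R=R_M$, $f'=1-f$ and
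$$R^+=fRf\oplus f'Rf',\qquad R^-=fRf'\oplus f'Rf.$$

\begin{lemma}\label{idem}
If $\End_A(M)\cap R^-=0$, then $\I$ is smooth at $(M,f)$. The image of its tangent space in $T_MY_n$ is then $\ann R^-$.
\end{lemma}

\begin{proof}
We check the infinitesimal lifting criterion. Take a point of $\I$ over $O/\fa$ reducing to $(M,f)$, and lift the module to $O$ in any way. From $f^2=f$ and Lemma~\ref{obs}(b) we get $o(f)(w)=o(f)(fw+wf)$. Hence $o(f)$ vanishes on $R^+$.

Changing the lift by $t$ adds $\langle t,fw-wf\rangle$ to $o(f)(w)$. The map $w\mapsto fw-wf$ is zero on $R^+$ and bijective on $R^-$. By the hypothesis and Lemma~\ref{H}(iii), $T_MY_n\to(R^-)^*$ is surjective. So we can choose the lift with $o(f)=0$. Then $f$ lifts to an element $g$ of the isotropy algebra over $O$. This algebra is associative and $(g^2-g)^2=0$, so $3g^2-2g^3$ is an idempotent lifting $f$.

For $O=\C[\varepsilon]/(\varepsilon^2)$, the same computation shows that $f$ lifts along $t$ exactly when $t$ annihilates $R^-$.
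\end{proof}

Let $(E,e)$ and $(E',e')$ be marked families over $S$ and $S'$. Let $Z$ be the scheme of quadruples $(s,s',u,v)$ with
$$u\in e'H(E_s,E'_{s'})e,\qquad v\in eH(E'_{s'},E_s)e',\qquad vu=e,\qquad uv=e'.$$
It is of finite type, and parametrises isomorphisms between the summands cut out by $e$ and $e'$. At a point of $Z$ write $R,R'$ for the two isotropy algebras. We call the second family \emph{versal} at $s'$ if $T_{s'}S'\to(e'R'e')^*$ is surjective.

\begin{lemma}\label{iso}
Let $z=(s,s',u,v)$ be a point of $Z$.
\begin{enumerate}
\item[(i)] The image $(t,t')\in T_sS\times T_{s'}S'$ of a tangent vector to $Z$ at $z$ satisfies
\begin{equation}\label{tang}
\langle t',uwv\rangle=\langle t,w\rangle\qquad\text{for all }w\in eRe.
\end{equation}
In particular $\theta_e$ and $\theta_{e'}$ have the same pullback to $Z$.
\item[(ii)] If the second family is versal at $s'$, then $Z\to S$ is smooth at $z$, and every solution of \eqref{tang} comes from a tangent vector to $Z$.
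\end{enumerate}
\end{lemma}

\begin{proof}
(i) Along a tangent vector to $Z$ the element $u$ lifts. Apply Lemma~\ref{obs}(c) to $o(u)(wv)$, comparing with the trivial deformation. This gives \eqref{tang}. For the last statement take $w=e$.

(ii) Take a point of $Z$ over $O/\fa$ and a lift of $s$ to $O$. Lift $s'$ in any way. The idempotents lift with the families, so $o(e)=0$ and $o(e')=0$. Since $u=e'ue$, Lemma~\ref{obs}(b) gives $o(u)(w)=o(u)(ewe')$. The map $w\mapsto uw$ identifies $eH(E'_{s'},E_s)e'$ with $e'R'e'$. By versality and Lemma~\ref{obs}(c), we can change the lift of $s'$ so that $o(u)=0$.

In the same way $o(v)$ is determined by its values on $e'H(E_s,E'_{s'})e=uRe$. For $w\in R$ we have
$$0=o(vu)(w)=o(v)(uw)+o(u)(wv)=o(v)(uw),$$
so $o(v)=0$. Lift $u$ and $v$, and multiply them on both sides by the idempotents. Then $vu$ is congruent to $e$ modulo $\fa$, so it is invertible in the corner algebra of $e$. Replace $v$ by $(vu)^{-1}v$. Now $vu=e$, and $e'-uv$ is a nilpotent idempotent, hence zero. This proves smoothness.

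Over $\C[\varepsilon]/(\varepsilon^2)$, condition \eqref{tang} says exactly that $o(u)=0$. The rest of the argument then produces the required tangent vector.
\end{proof}

\section{Algebraic integrability and the trichotomy}\label{tri}

\subsection{Idempotents of bricks}

Let $S$ be a connected component of the open subset of $\I$ where $M$ is a brick and $f\neq0,1$. Since $1\in R^+$, Lemma~\ref{idem} shows that $S$ is smooth. It carries two marked families, $(M,f)$ and $(M,f')$.

\begin{proposition}\label{integr}
The form $\theta_f$ on $S$ is closed and nowhere zero. It has a nonconstant rational first integral, that is, a rational function $g$ with $dg\wedge\theta_f=0$.
\end{proposition}

\begin{proof}
Let $x=(M,f)\in S$. The kernel of $R\to T^*_MY_n$ is $\C\cdot1$, and the image of $T_xS$ in $T_MY_n$ is $\ann R^-$. Therefore the kernel of $R^+\to T^*_xS$ is $\C\cdot1$. It follows that $fRf$ and $f'Rf'$ embed in $T_x^*S$, and that their images meet in the line spanned by $\theta_f$. So $\theta_f\neq0$ at $x$, and both families are versal at $x$. The annihilators $L,L'\subset T_xS$ of the two images satisfy
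\begin{equation}\label{span}
L+L'=\ker\theta_f .
\end{equation}

Let $Z$ be the scheme of Lemma~\ref{iso} for two copies of $(M,f)$, and $Z'$ the one for two copies of $(M,f')$. Write $\mathrm{pr}_1,\mathrm{pr}_2$ for the projections to $S$. As $\theta_{f'}=-\theta_f$, we have $\mathrm{pr}_1^*\theta_f=\mathrm{pr}_2^*\theta_f$ on both schemes. At the point $(x,x,f,f)$ the map $\mathrm{pr}_1\colon Z\to S$ is smooth, and the tangent space of $Z$ maps onto $\{(t,t'):t'-t\in L\}$. The same holds for $Z'$ and $L'$.

Near this point we also have $\mathrm{pr}_1^*d\theta_f=\mathrm{pr}_2^*d\theta_f$. Evaluate this on vectors over $(0,l)$ and $(t,t)$, where $l\in L$. We get $d\theta_f(l,t)=0$ for all $t\in T_xS$, and likewise for $l\in L'$. By \eqref{span} the kernel of $d\theta_f$ contains a hyperplane. Hence $d\theta_f=0$.

Now consider
$$W=\{(z,z')\in Z\times Z':\ \mathrm{pr}_1z=x,\ \mathrm{pr}_2z=\mathrm{pr}_1z'\}$$
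with the map $(z,z')\mapsto\mathrm{pr}_2z'$ to $S$. The form $\theta_f$ pulls back to zero on $W$. At the point given by the identity isomorphisms, $W$ is smooth and the differential of the map has image $L+L'$. Take the component of $W$ through this point. The closure of its image has codimension at most one, and $\theta_f$ vanishes on it. So it is an irreducible algebraic hypersurface through $x$, invariant for the foliation $\theta_f=0$.

As $x$ is arbitrary, there are infinitely many such hypersurfaces. By Jouanolou's theorem \cite{J,Gh}, a codimension one foliation of a smooth projective variety with infinitely many invariant irreducible hypersurfaces has a nonconstant rational first integral. We apply it to a smooth compactification of $S$.
\end{proof}

\subsection{The addition theorem}

We use the following observation twice. Suppose an invariant $1$-form on a commutative algebraic group vanishes on an irreducible subvariety $V$. The differences of points of $V$ generate a connected algebraic subgroup, which is the image of some power of $V$ under an alternating sum. Hence the form vanishes on this subgroup too.

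\begin{lemma}\label{abel}
Let $\eta,\eta'$ be nonzero closed regular $1$-forms on smooth connected varieties $U,U'$. Suppose that the form $\eta+\eta'$ on $U\times U'$ has a nonconstant rational first integral $g$. Then there are a pair $(G,\theta)$ and morphisms $\Phi\colon U\to G$, $\Phi'\colon U'\to G$ with $\eta=\Phi^*\theta$ and $\eta'=\Phi'^*\theta$.
\end{lemma}

\begin{proof}
For general $q\in U'$ the function $g_q=g(\cdot,q)$ is nonconstant, and $\eta=h\,dg_q$ with $h$ rational. Since $\eta$ is closed, $h$ is algebraic over $\C(g_q)$. So $\eta$ is pulled back from a curve by a rational map. By Rosenlicht's theorem \cite[Ch.~V, no.~10]{Se}, every rational $1$-form on a curve is the pullback of an invariant form on a generalized Jacobian. We obtain a connected commutative algebraic group $J$, an invariant form $\Theta$ and a rational map $\alpha\colon U\dashrightarrow J$ with $\alpha^*\Theta=\eta$. Define $J',\Theta',\alpha'$ in the same way.

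Let $K\subset J\times J'$ be the largest connected algebraic subgroup on which $\Theta+\Theta'$ vanishes. This form descends to $Q=(J\times J')/K$. Let $\bar\alpha,\bar\alpha'$ be the induced maps to $Q$. They are nonconstant, since they pull the form back to $\eta$ and $\eta'$. By the observation above, the map $(p,q)\mapsto\bar\alpha(p)+\bar\alpha'(q)$ contracts each component of a general fibre of $g$. So the closure of its image is an irreducible curve $\Sigma$.

The closures $\Gamma,\Gamma'$ of the images of $\bar\alpha,\bar\alpha'$ are therefore curves, and $\Gamma+\gamma'=\Sigma$ for every $\gamma'\in\Gamma'$. Thus the stabiliser of $\Gamma$ in $Q$ contains $\Gamma'-\Gamma'$. Its identity component $G$ is one-dimensional, and $\Gamma,\Gamma'$ are cosets of $G$. Translating $\bar\alpha$ and $\bar\alpha'$ gives rational maps $\Phi,\Phi'$ to $G$ with the required pullbacks.

Locally $\Phi$ is the exponential of a primitive of $\eta$. It is therefore holomorphic on $U$, and so it is a morphism. The same applies to $\Phi'$.
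\end{proof}

\subsection{The case of a smooth algebra}

\begin{proof}[Proof of Theorem~\ref{smooth}]
We first choose an extension which is compatible with a splitting. Write
$$H(E_p,E'_q)=\bigoplus b\,H(E_p,E'_q)\,a,\qquad a\in\{e,1-e\},\quad b\in\{e',1-e'\}.$$
Since $\Hom_A(E_p,E'_q)=0$, Lemma~\ref{H}(iii) shows that the map
$$\Der(A,\Hom(E'_q,E_p))\longrightarrow H(E_p,E'_q)^*$$
is surjective and kills inner derivations. We claim that there are $a$, $b$ and a non-inner derivation $t$ which annihilates the three summands other than $bH(E_p,E'_q)a$. If $H(E_p,E'_q)\neq0$, take a nonzero summand and a preimage of a nonzero functional supported on it. If $H(E_p,E'_q)=0$, take any $a,b$ and any non-inner $t$; it exists because $\Ext^1_A(E'_q,E_p)\neq0$.

Put $M=E_p\oplus E'_q$ and $f=a\oplus b$. Since $\theta_e\neq0$, we have $f\neq0,1$. The algebra $\End_A(M)$ is spanned by the two projectors. They commute with $f$, so they lie in $R^+$. By Lemma~\ref{idem}, $\I$ is smooth at $(M,f)$.

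Regard $t$ as an off-diagonal tangent vector at $M$. By construction it annihilates $R^-$. So there is a smooth curve in $\I$ through $(M,f)$ whose tangent vector lies over $t$. Its general point is a brick. Indeed, otherwise the endomorphism algebras would form a vector bundle of rank two near $(M,f)$ on this curve. The projector onto $E_p$ would then extend to first order, and this means that $t$ is inner.

Let $\bar S$ be the set of smooth points of $\I$ on the irreducible component through $(M,f)$. We have shown that it contains a dense open subset to which Proposition~\ref{integr} applies. Thus $\theta_f$ is closed on $\bar S$ and has a nonconstant rational first integral $g$.

Consider the morphism
$$j\colon U\times U'\to\I,\qquad(p_1,q_1)\mapsto(E_{p_1}\oplus E'_{q_1},\ a_{p_1}\oplus b_{q_1}).$$
It maps a dense open subset into $\bar S$, and $j^*\theta_f=\theta_a+\theta_b$. Here $\theta_a=\pm\theta_e$ and $\theta_b=\pm\theta_{e'}$. In particular both forms are closed.

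It remains to restrict $g$ to $U\times U'$, whose image contains no bricks. Near the image of a general point, $\theta_f=d\tau$ for a holomorphic function $\tau$, and $\tau\circ j$ is a submersion. The function $g$ is constant on the level sets of $\tau$. So $g=h\circ\tau$, where $h$ is a nonconstant meromorphic function of one variable. Hence $g\circ j$ is a well-defined nonconstant rational first integral of $\theta_a+\theta_b$. Lemma~\ref{abel} applies, and we correct the signs by the inversion of $G$.
\end{proof}

For the path algebra of a quiver the hypothesis is easy to check. It holds for two families of stable representations of the same slope, with nonzero forms, whenever the Euler form is negative on their dimension vectors. It never holds for $\C[x]$, which is also the case excluded in \cite{IK}.

\subsection{The case of a free algebra}

\begin{proof}[Proof of Theorem~\ref{free}]
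If all the forms vanish, any pair will do. Otherwise take two marked families of simple modules with nonzero forms, possibly equal. Neither consists of a single isomorphism class, so we can choose non-isomorphic members. If their dimensions are $n$ and $m$, their $\Ext^1$ has dimension $(r-1)nm>0$. So Theorem~\ref{smooth} applies to any two such families.

Suppose that a nonzero form $\eta$ satisfies $k\eta=\Phi^*\theta$ and $k'\eta=\Phi'^*\theta'$ for pairs $(G,\theta)$ and $(G',\theta')$. Differences of points in the image of $(\Phi,\Phi')$ generate a connected subgroup of $G\times G'$ on which $k'\theta-k\theta'$ vanishes. This subgroup is one-dimensional and maps onto both factors. An isogeny can be inverted up to multiplication by an integer, so the two pairs are isogenous.

Fix one family with a nonzero form, and let $(G,\theta)$ be given by Theorem~\ref{smooth} for two copies of it. For a second family, the same theorem gives a pair $(G',\theta')$ which serves both families. It is isogenous to $(G,\theta)$. Composing with an isogeny $G'\to G$ gives the required $\Phi$.

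Finally, if $R_E$ is not local for a simple module $E$, it has an idempotent $f\neq0,1$. By Proposition~\ref{integr}, a neighbourhood of $(E,f)$ in $\I$ is a marked family of simple modules with a nonzero form. Uniqueness follows from the second paragraph.
\end{proof}

\subsection{Polynomial structures}

\begin{proof}[Proof of Theorem~\ref{poly}]
In the construction of the category $H$, and in Lemmas~\ref{obs} and~\ref{iso}, the condition $\xi=0$ served only to evaluate power series. For a polynomial structure these results therefore hold for all $\widetilde A$-modules. Consider the universal family over the smooth algebraic scheme $\Rep_n(\widetilde A)$, marked by the idempotent $1$. It is versal at every point, since $R_E$ is a subspace of the cotangent space. Its form is $d\tr\xi$.

Let $(E,e)$ be a marked family of $A$-modules over $U$, and fix $q\in U$. The modules $E_p\oplus E_q$ with the idempotents $e_p\oplus(1-e_q)$ make another marked family over $U$, with the same form $\theta_e$. At $p=q$ the marked summand is isomorphic to $(E_q,1)$. The isomorphism is the row $u=(e_q,\,1-e_q)$, and $v$ is the column with the same entries.

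By Lemma~\ref{iso}, the scheme $Z$ for this family and the universal one is smooth over $U$ at this point, and $\theta_e$ pulls back to $d\tr\xi$ on it. So $\theta_e$ becomes the differential of a rational function on a generically finite cover of $U$. Taking the trace of this function, we get $\theta_e=d\tau$ with $\tau\in\C(U)$. Since $\theta_e$ is regular, so is $\tau$.
\end{proof}

\section{Casimirs, residues and lifts}\label{appl}

In this section $A$ is free on $r\geq2$ generators, and $(G,\theta)$ is given by Theorem~\ref{free}.

\subsection{Casimirs}

We call the structure \emph{nondegenerate in dimension $n$} if $H(E,F)=0$ for some $n$-dimensional modules $E,F$. This says that a square matrix of polynomials on $Y_n\times Y_n$ has nonzero determinant.

\begin{proposition}\label{casimir}
Suppose the structure is nondegenerate in dimension $n$, and let $N\geq2$. Then there are a connected variety $U$, \'etale over the simple locus of $Y_{Nn}$, and a dominant morphism $U\to G^{N-1}$ whose components are Casimir functions of $\mathcal M_{Nn}$.
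\end{proposition}

\begin{proof}
Take general $E_1,\dots,E_N\in Y_n$, so that $H(E_i,E_j)=0$ for $i\neq j$. Let $M=\bigoplus E_i$, with projectors $f_i$. They are central in $R_M$, so $R^-=0$ for each of them. By Lemma~\ref{idem}, the map $\I\to Y_{Nn}$ is smooth at $(M,f_i)$. It is \'etale there, since a vertical tangent vector $w\in R_M$ satisfies $w=f_iw+wf_i$ and so lies in $R^-$.

Form the fibre product of these \'etale neighbourhoods for $i<N$. Let $U$ be a connected open subset on which the module is simple and $1,f_1,\dots,f_{N-1}$ are linearly independent. The forms $\theta_{f_i}$ are then pointwise independent, and they are conormal to the leaves by Lemma~\ref{H}(iv). Apply Theorem~\ref{free} to each of them.
\end{proof}

\subsection{Residues}

\begin{proposition}\label{res}
Suppose that the Poisson structure on $\mathcal M_n$ is generically symplectic, with symplectic form $\omega$. Let $D$ be an irreducible hypersurface along which its Pfaffian vanishes to first order, and let $\rho$ be the residue of $\omega$ along $D$. Then $k\rho=\Phi^*\theta$ for some $k\geq1$ and some rational map $\Phi\colon D\dashrightarrow G$. For a polynomial structure, $\rho$ is the differential of a rational function.
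\end{proposition}

\begin{proof}
By Weinstein's splitting theorem, near a general point $E$ of $D$ the Poisson structure is the product of a symplectic one and the surface $\{z,w\}=z$. Then $D=\{z=0\}$ and $\rho=\pm dw|_D$. The conormal Lie algebra is spanned by $dz,dw$, with $[dz,dw]=dz$.

By Lemma~\ref{H}(iv), $R_E$ is a noncommutative unital algebra of dimension three. It is therefore the algebra of upper triangular $2\times2$ matrices. Its radical is spanned by a commutator, so it maps onto $\C\,dz$. An idempotent $e\neq0,1$ acts on the radical by the commutator with eigenvalue $\pm1$. Hence the image of $e$ is $\pm dw$ modulo $dz$.

The pairs $(E,e)$ of this kind form a variety which dominates $D$. Choose in it a smooth connected subvariety $U$ which is dominant and generically finite over $D$. Then $\theta_e$ is the pullback of $\pm\rho$ to $U$. Apply Theorem~\ref{free} or Theorem~\ref{poly}, and sum the resulting map over the fibres of $U\to D$.
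\end{proof}

\begin{proof}[Proof of Corollary~\ref{lift}]
(a) On a reduced component of the curve $\pi=0$ the residue is $\pm dx/\pi_y$. For general $\pi$ of degree $d\geq4$ it is a nonzero holomorphic form on a smooth projective curve of genus at least three. A nonzero pullback from $\Ga$ or $\Gm$ has poles. A map to an elliptic curve is also excluded, because the Jacobian of a very general plane curve is simple \cite{CG}. This contradicts Proposition~\ref{res}.

For $y^2=x^5+1$ the form $dx/y$ is holomorphic, so it has a nonzero period. An automorphism of the curve multiplies it by a primitive fifth root of unity. Its periods therefore span a $\Q$-vector space of dimension at least four, while those of $\theta$ span one of dimension at most two.

(b) Let $(b_{ij})$ be the inverse matrix of $(c_{ij})$. The Pfaffian is a nonzero multiple of $x_1\cdots x_r$, and the residue along $x_i=0$ is $\pm\sum_jb_{ij}\,dx_j/x_j$. It is not exact, and a hyperplane has no nonconstant rational map to an elliptic curve. So $G=\Gm$. All the numbers $2\pi\sqrt{-1}\,b_{ij}$ are then rational multiples of one period of $\theta$.

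(c) In each case the residue is not exact. We have just seen this for the brackets in (b). For $1+xy$ the residue is $\pm dx/x$, and for a smooth cubic it is a nonzero holomorphic form. Apply the last statement of Proposition~\ref{res}.
\end{proof}

We finish by showing that each of the three types occurs on $\C\langle x,y\rangle$.

\begin{example}
Let $\dbr{x,y}=1\otimes1$ and $\dbr{x,x}=\dbr{y,y}=0$. Then $H(E,F)$ is isomorphic to the space of linear maps $E\to F$ which intertwine the operators $[x,y]$. The structure is nondegenerate in dimension two, so it has nonzero forms $\theta_e$ by Proposition~\ref{casimir}. It is rational by Theorem~\ref{poly}.
\end{example}

\begin{example}
Van den Bergh's double quasi-Poisson bracket for the double of the one-loop quiver \cite{VdB} is defined on $\C\langle x,y\rangle$, and its Schouten square is a multiple of $\Delta^3$. By Proposition~\ref{extend} it is the constant term of a noncommutative Poisson structure. This structure lifts a multiple of $\{x,y\}=1+xy$, so it is trigonometric by Proposition~\ref{res}. An infinite series of higher operations for it was found in \cite{FH}. Proposition~\ref{res} shows that no polynomial structure lifts the same bracket.
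\end{example}

\begin{example}
Odesskii and Sokolov \cite[Section 4]{OS} construct a bivector on the noncommutative projective plane whose Schouten square vanishes modulo the two Euler relations. In an affine chart one relation eliminates a partial derivative, and the other becomes $\Delta$. Proposition~\ref{extend} then gives a lift of
$$\{x,y\}=x^3+y^3+3\lambda xy+1,$$
where $\lambda$ is the parameter of a smooth cubic. By Proposition~\ref{res} this structure is elliptic, and $G$ is isogenous to the cubic.
\end{example}

\end{document}
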